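\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Es}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Sp}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\hat\vartheta_N-\vartheta}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{thm}{\textit{Theorem}}[section]
\newtheorem{prop}{\textit{Proposition}}[section]
\newtheorem{Lemma}{\textit{Lemma}}[section]
\newtheorem{rem}{\textit{Remark}}[section]

\title{The MLE of autoregressive coefficients under stationary Gaussian noise: arbitrary roots and arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Maximum Likelihood Estimator (MLE) of the coefficients of an AR($p$) process driven by a stationary Gaussian noise with known positive definite covariance. No other condition is imposed on the noise, and none on the characteristic roots. The MLE is always strongly consistent and $\sqrt N$-consistent, with deviation bounds that do not depend on the noise. We give a necessary and sufficient condition for it to have the same normal limit as under white noise, and then all moments converge. In the absence of unit roots, the likelihood ratio statistic is asymptotically $\chi^2_p$ for every noise.
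\end{abstract}

\section{Statement of the problem}
\subsection{Introduction}

Under white noise, estimation in an autoregression is well understood for all positions of the characteristic roots. Limit laws were found in the stable \cite{MW}, explosive \cite{And} and unstable \cite{CW} cases, and Lai and Wei \cite{LW} proved strong consistency for every value of the parameter.

Under correlated noise, least squares is in general inconsistent; see \cite{Bou} for long memory noise and \cite{Blu} for recent work on the explosive case. The MLE was studied by Brouste, Cai and Kleptsyna \cite{BCK}. They proved consistency and asymptotic normality, with the white noise covariance and with convergence of the moments, under two hypotheses. The autoregression is \emph{stable}, and the noise is \emph{regular}, which means that it has a spectral density with integrable logarithm. For $p=1$ and regular noise they also obtained strong consistency on the whole real line.

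For stable models of any order, Soltane \cite{Sol} established local asymptotic normality. Assuming that the partial correlations of the noise are $O(n^{-1/2-\epsilon})$, he proved strong consistency and a law of the iterated logarithm, and he asked whether this rate assumption can be removed. For stationary models with power law spectra, see also \cite{TYZ}.

We remove both hypotheses of \cite{BCK}, for every $p$. Consistency, the rate $\sqrt N$ and the boundedness of the moments always persist. The limit law does not, and we determine exactly when it does.

\subsection{Statement of the problem}

Let
\begin{equation}\label{model}
X_n=\sum_{i=1}^p\vartheta_iX_{n-i}+\xi_n\quad(n\ge1),\qquad X_n=0\quad(n\le0),
\end{equation}
with unknown $\vartheta\in\R^p$. By a \emph{noise} we mean a centered stationary Gaussian sequence $(\xi_n)_{n\in\mathbb Z}$ of variance one such that the covariance matrix $\Gamma_N$ of $(\xi_1,\dots,\xi_N)$ is invertible for all $N$. This is just what is needed for the likelihood $\mathcal L_N$ of $(X_1,\dots,X_N)$ to exist. Equivalently, the spectral measure has infinite support. The covariance is known. For $N>p$ we study the MLE $\hat\vartheta_N$ over $\R^p$ and the statistic
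\[
\Lambda_N=2\ln\big(\mathcal L_N(\hat\vartheta_N)/\mathcal L_N(\vartheta)\big).
\]

Our method is to regard the shift on $N$ observations as a rank one perturbation of an orthogonal operator. The orthogonal part produces the classical information, and the perturbation carries additional information coming from the initial condition. The main difficulty is a multiple unit root, near which the eigenvalues of this operator may cluster arbitrarily.

Section~\ref{results} states and illustrates the results. Sections~\ref{prelim} and~\ref{aux} prepare the proofs, which are given in Section~\ref{proofs}.

\section{Results and illustrations}\label{results}
\subsection{Results}

Factor the characteristic polynomial into monic polynomials,
\[
P(z)=z^p-\vartheta_1z^{p-1}-\dots-\vartheta_p=P_-(z)P_+(z),
\]
where $P_-$, of degree $s$, contains exactly the roots of modulus less than one. Identify $\alpha\in\R^k$ with the polynomial $\alpha(z)=\sum_i\alpha_iz^{k-i}$, and let $J:\R^s\to\R^p$ be multiplication by $P_+$. Let $A_-$ be the companion matrix of $P_-$, with the coefficients in its first row, and let $b=(1,0,\dots,0)^*$, where $*$ denotes transposition. Define $\I$ and $\Sigma(\vartheta)$ by
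\[
\I=A_-\I A_-^*+bb^*,\qquad \Sigma(\vartheta)=J\I^{-1}J^*.
\]
For stable $\vartheta$ we have $\Sigma(\vartheta)=\I^{-1}$, the covariance found in \cite{BCK}. Finally, expand $1/P_-(z)=\sum_{n\ge1}h_nz^{-n}$ and put
\begin{equation}\label{Delta}
\Delta_N=(h_1,\dots,h_N)\,\Gamma_N^{-1}\,(h_1,\dots,h_N)^*.
\end{equation}
If $s=0$, then $J$, $\Sigma(\vartheta)$ and $\Delta_N$ are zero by convention.

\begin{thm}\label{T1}
For every $p\ge1$ and $\vartheta\in\R^p$ there are $c,C>0$, depending only on $\vartheta$, such that for every noise, every $N>p$ and $1\le x\le N$,
\begin{equation}\label{dev}
\Pro_\vartheta\Big\{\sqrt N\,|\err|+N\operatorname{dist}(\err,\operatorname{Im}J)+\Lambda_N>x\Big\}\le Ce^{-x^c}.
\end{equation}
In particular the MLE is strongly consistent, and $|\err|=O(N^{-1/2}\ln^{1/c}N)$ a.s. Moreover, $\limsup_N\Es_\vartheta|\sqrt N(\err)|^q<\infty$ for all $q>0$.
\end{thm}

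\begin{thm}\label{T2}
For every $\vartheta\in\R^p$ and every noise,
\begin{equation}\label{clt}
\sqrt N(\err)\overset{law}{\Rightarrow}\mathcal N(0,\Sigma(\vartheta))
\end{equation}
holds if and only if
\begin{equation}\label{crit}
\Delta_N=o(N).
\end{equation}
In that case all moments converge in \eqref{clt}.
\end{thm}

\begin{rem}\label{remsigma}
Let $\sigma_N^2$ be the variance of $\xi_N$ given $\xi_1,\dots,\xi_{N-1}$. For $s\ge1$, Lemma~\ref{Ldet} gives $c\sigma_{N-p}^{-c}\le\Delta_N\le C\sigma_N^{-C}$. Hence \eqref{crit} holds for all $\vartheta$ as soon as $\ln\sigma_N=o(\ln N)$.
\end{rem}

Inference based on the likelihood ratio does not require \eqref{crit}.

\begin{thm}\label{T3}
If $P$ has no root of modulus one, then $\Lambda_N\overset{law}{\Rightarrow}\chi^2_p$ for every noise. Furthermore, with an absolute constant $C$,
\begin{equation}\label{unif}
\Pro_\vartheta\{\Lambda_N>x\}\le Cp^2x^{-1/(2p+1)}
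\end{equation}
for all $\vartheta\in\R^p$, all noises, all $N>p$ and all $x>0$.
\end{thm}

\begin{rem}
Unit roots must be excluded from the first assertion, since they give other limits already under white noise \cite{CW}. We do not study the limit laws at rates faster than $\sqrt N$ in the unit root directions. The exponents in \eqref{dev} and \eqref{unif} are not claimed to be optimal.
\end{rem}

\subsection{Illustrations}

\paragraph{Nondeterministic noise.} If $\lim\sigma_N>0$, then $\Delta_N$ is bounded, so \eqref{clt} and the convergence of moments hold on all of $\R^p$. This covers every regular noise, in particular ARMA and fractional Gaussian noises. It also allows an arbitrary singular part in the spectral measure.

\paragraph{Band-limited noise.} If the spectral measure vanishes on an arc, then $\sigma_N$ decays exponentially \cite{Ros,BG}. By Remark~\ref{remsigma}, \eqref{clt} then fails whenever $s\ge1$.

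\paragraph{A transition inside the stability region.} Every sequence in $(-1,1)$ is the sequence of partial correlations of some noise, by Verblunsky's theorem \cite{Sim}. The next example shows that \eqref{crit} really depends on $\vartheta$.

\begin{prop}\label{example}
Let $p=1$ and $|\vartheta|<1$, and let the partial correlations be $\beta_n=\sqrt{\gamma/(n+\gamma)}$ with $\gamma>0$. Then $\Delta_N\sim\kappa N^{\gamma(1+\vartheta)/(1-\vartheta)}$ for some $\kappa>0$. Put $\vartheta_c=(1-\gamma)/(1+\gamma)$ and $W=\sum_{k\ge0}\vartheta^k\xi_{-k}$, and let $\zeta\sim\mathcal N(0,1)$ be independent of $W$. Then
\[
\begin{array}{ll}
\sqrt N(\err)\Rightarrow\zeta\sqrt{1-\vartheta^2}&\text{if }\vartheta<\vartheta_c,\\[3pt]
\sqrt N(\err)\Rightarrow\zeta\,\big((1-\vartheta^2)^{-1}+\kappa W^2\big)^{-1/2}&\text{if }\vartheta=\vartheta_c,\\[3pt]
\sqrt{\Delta_N}(\err)\Rightarrow\zeta/W\quad\text{(a Cauchy law)}&\text{if }\vartheta>\vartheta_c.
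\end{array}
\]
\end{prop}

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $c$ and $C$ are positive constants that may change from line to line and depend neither on $N$ nor on the noise.

\subsection{Stationary Gaussian sequences}

Let $H_N$ be $\R^N$ with the scalar product $\ip xy_N=y^*\Gamma_N^{-1}x$, extended to $\mathbb C^N$ as a Hermitian product. We omit the index when it is $N$. A sequence $(x_n)_{n\ge1}$ is viewed in $H_N$ through its first $N$ terms, and $\Pi_\Sp$ is the orthogonal projection on a subspace $\Sp$.

The noise $\xi$ is a standard Gaussian vector of $H_N$. For a deterministic operator $D$, the usual bound for Gaussian quadratic forms reads
\begin{equation}\label{quad}
\Pro\big\{|\ip{D\xi}\xi-\tr D|>x\|D\|_{HS}\big\}\le Ce^{-cx}.
\end{equation}
In particular, if $\dim\Sp\le k$, then $\|\Pi_\Sp\xi\|^2\le2k$ with probability at least $1-Ce^{-c\sqrt k}$. Also, a nonzero complex linear form $w$ in $\xi$ satisfies
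\begin{equation}\label{small}
\Pro\{|w|<\delta(\Es|w|^2)^{1/2}\}\le2\delta,
\end{equation}
because its real or its imaginary part carries half of the variance.

Let $(Lx)_n=x_{n+1}$. By duality, $\|x\|_N$ is the maximum of $|(q(L)x)_1|$ over the polynomials $q$ of degree less than $N$ with $\Es|(q(L)\xi)_1|^2=1$. Stationarity therefore gives
\begin{equation}\label{mono}
\|x\|_{N-1}\le\|x\|_N,\qquad\|Lx\|_{N-1}\le\|x\|_N,\qquad|x_n|\le\|x\|_N\quad(n\le N).
\end{equation}

We recall some standard facts \cite[Chapters 1 and 2]{Sim}. Let $\Phi_n$ be the monic polynomial such that $(\Phi_n(L)\xi)_1=\xi_{n+1}-\Es(\xi_{n+1}|\xi_1,\dots,\xi_n)$. The reversed polynomial $\Phi_n^\#(z)=z^n\Phi_n(1/z)$ gives the backward prediction error, which has the same variance $\sigma_{n+1}^2$. It has no zero in the closed unit disc, and $\pi_n=\Phi_n/\Phi^\#_n$ satisfies $|\pi_n|\le1$ there. In terms of the partial correlations $\beta_n$, the Levinson--Szeg\H o recursion is
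\begin{equation}\label{lev}
\Phi_n^\#=\Phi^\#_{n-1}(1-\beta_nz\pi_{n-1}),\quad
\pi_n=\frac{z\pi_{n-1}-\beta_n}{1-\beta_nz\pi_{n-1}},\quad
\sigma_{n+1}^2=\sigma_n^2(1-\beta_n^2).
\end{equation}
It implies
\begin{equation}\label{pin}
|\pi_n(z)|\le|z|\,|\pi_{n-1}(z)|+|\beta_n|,\qquad|z|\le1.
\end{equation}
We write $B_N=\sum_{1\le n<N}\beta_n^2$.

The numbers $(\Phi_n(L)x)_1/\sigma_{n+1}$, $0\le n<N$, are orthonormal coordinates on $H_N$. Thus, if $\E_k\subset H_N$ is the space of vectors whose first $N-k$ terms vanish,
\begin{equation}\label{last}
\ip xy_N=\ip xy_{N-k}+\ip x{\Pi_{\E_k}y}_N.
\end{equation}
For $v_t=(1,t,t^2,\dots)$ with $|t|<1$, the Christoffel--Darboux formula gives
\begin{equation}\label{CD}
\|v_t\|_N^2=|\psi_N(t)|^2\,\frac{1-|t\pi_{N-1}(t)|^2}{1-|t|^2},\qquad\psi_N=\Phi^\#_{N-1}/\sigma_N.
\end{equation}

\subsection{Model transformation}

Put $\Psi=z\Phi_{N-1}-\Phi_{N-1}^\#$. For $x\in H_N$ define $x_{N+1}$ by $(\Psi(L)x)_1=0$, and set $Ux=(x_2,\dots,x_{N+1})$. When $x=\xi$, the new term is the forward prediction from $\xi_2,\dots,\xi_N$ plus the backward prediction error of $\xi_1$. This error is independent of $\xi_2,\dots,\xi_N$ and has variance $\sigma_N^2$. So $U\xi$ has covariance $\Gamma_N$, which means that \emph{$U$ is orthogonal on $H_N$}.

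Being a diagonalizable companion matrix, $U$ has distinct eigenvalues $z_1,\dots,z_N$. They are the zeros of $\Psi$ and lie on the unit circle. This is the classical construction of paraorthogonal polynomials \cite{JNT,Sim2}.

Identify a sequence $x$ with the series $\sum_{n\ge1}x_nz^{-n}$, and write $g\star x$ for the product of two series. For a polynomial $Q$, let $\K(Q)=\{a/Q:\deg a<\deg Q\}$. It is the space of solutions of $Q(L)g=0$, and we fix a norm $|g|$ on it. For instance, $v_t=1/(z-t)$.

Suppose $ug=g'+a$, where $u,a$ are polynomials and $g,g'\in\K(Q)$. Comparing negative powers of $z$ gives
\begin{equation}\label{alg}
u(L)g=g',\qquad u(L)(g\star x)=g'\star x+a(L)x.
\end{equation}
Since $u(U)x$ and $u(L)x$ have the same first $N-\deg u$ terms, the choice $u=Q$ yields
\begin{equation}\label{bdry}
Q(U)(g\star\xi)-a(U)\xi\in\E_{\deg Q}\qquad\text{for }g=a/Q\in\K(Q).
\end{equation}

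Let $\K=\K(P)$. As in \cite{LW,CW}, we separate the roots. By partial fractions,
\[
g=g_-+g_+,\qquad g_+=g_e+\sum_{|\lambda|=1}g_\lambda .
\]
Here $g_-\in\K_-=\K(P_-)$, the term $g_e\in\K_e$ has its poles at the explosive roots, and $g_\lambda$ has its pole at the unit root $\lambda$. We call $g_-$, $g_e$ and the $g_\lambda$ the \emph{components} of $g$. By the Chinese remainder theorem, each component $g'$ equals $u(L)g$ for a fixed polynomial $u$ of degree less than $p$. Hence, by \eqref{mono} and \eqref{alg},
\begin{equation}\label{iso}
\|g'\|_{N-p}\le C\|g\|_N,\qquad
\|g'\star\xi\|_{N-p}\le C\big(\|g\star\xi\|_N+|g|\,\|\xi\|_N\big).
\end{equation}

\subsection{Maximum likelihood estimator}

For $\alpha\in\R^p$ and $g=\alpha/P$, equation \eqref{model} gives $\sum_i\alpha_iX_{n-i}=(g\star\xi)_n$. The map $\xi\mapsto X$ has unit Jacobian, so $-2\ln\mathcal L_N(\vartheta+\alpha)=\|\xi-g\star\xi\|^2$ up to a constant. In the notation of \cite{BCK},
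\[
\err=\langle M\rangle_N^{-1}M_N,\qquad\alpha^*M_N=\ip{g\star\xi}\xi,\qquad\alpha^*\langle M\rangle_N\alpha=\|g\star\xi\|^2 .
\]
The matrix $\langle M\rangle_N$ is invertible when $N>p$ and $\xi_1\ne0$. Put $\hat g=(\err)/P$. Then $\hat g\star\xi$ is the projection of $\xi$ on $\{g\star\xi:g\in\K\}$, and
\begin{equation}\label{LR}
\Lambda_N^{1/2}=\|\hat g\star\xi\|=\sup_{g\in\K\setminus\{0\}}\frac{|\ip{g\star\xi}\xi|}{\|g\star\xi\|}.
\end{equation}

\section{Auxiliary results}\label{aux}

We write $\int f$ for the mean of $f$ over the unit circle. The first lemma is deterministic.

\begin{Lemma}\label{Ldet}
Let $N>p$.
\begin{enumerate}
\item If $f$ is holomorphic near the unit circle, $|\tr f(U)-N\int f|\le C_f(1+B_N)$.
\item For $g\in\K_-$,
\[
c\sigma_{N-p}^{-c}|g|\le\|g\|\le C\min\big(\sigma_N^{-C},\Delta_{N+p}^{1/2}\big)|g|.
\]
In particular $\|g\|\ge ce^{cB_N}|g|$.
\item For $g\in\K_e$, $\|g\|\ge ce^{cN}|g|$.
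\end{enumerate}
\end{Lemma}

\begin{proof}
1. By \eqref{lev}, $\det(1-tU)=(1-t\pi_{N-1})\prod_{n<N}(1-\beta_nt\pi_{n-1})$. For $|t|\le r<1$, \eqref{pin} gives $\sum_{n<N}|\pi_n(t)|^2\le(1+B_N)/(1-r)^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_{k\ge1}\frac{t^k}k\tr U^k\Big|=|\ln\det(1-tU)|\le C_r(1+B_N).
\]
Thus $|\tr U^{\pm k}|\le C_rkr^{-k}(1+B_N)$ for $k\ge1$. Take $r$ close to $1$ and sum the Laurent series of $f$.

2. Fix $r<r'<1$ with $r$ larger than the moduli of the roots of $P_-$. By \eqref{CD} and $\|v_t\|\ge1$, the harmonic function $\ln|\psi_N|-\frac12\ln(1-r'^2)$ is nonnegative on $|t|\le r'$. Since $\psi_N(0)=1/\sigma_N$, Harnack's inequality gives
\[
c\sigma_N^{-c}\le|\psi_N(t)|\le C\sigma_N^{-C},\qquad|t|\le r.
\]
The first upper bound follows from \eqref{CD} and $g=\frac1{2\pi i}\oint_{|t|=r}g(t)v_t\,dt$. The second follows from \eqref{mono}, because $h,Lh,\dots,L^{s-1}h$ span $\K_-$.

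By duality, the first $s$ terms of $\psi_{N-p}(L)g\in\K_-$ are bounded by $\|g\|_N$, so $|\psi_{N-p}(L)g|\le C\|g\|_N$. By Cauchy's formula, the operator $(1/\psi_{N-p})(L)$ on $\K_-$ has norm at most $C\sigma_{N-p}^c$. This proves the lower bound. Finally, $\sigma_{N-p}^{-2}\ge e^{B_N-p}$.

3. By \eqref{mono}, $\|g\|\ge c|L^{N-p}g|$, and the eigenvalues of $L$ on $\K_e$ have modulus greater than one.
\end{proof}

Next we treat the roots off the unit circle.

\begin{Lemma}\label{Loff}
Let $\K'$ be $\K_-$ or $\K_e$. In $H_N$ we have
\begin{equation}\label{dec}
g\star\xi=g(U)\xi-W_Ng,\qquad g\in\K',
\end{equation}
where $W_N$ is a polynomial in $L|_{\K'}$ of degree less than $\dim\K'$. Its coefficients are linear forms in $\xi$ of variance at most $C$, and $\Pro\{\|W_N^{-1}\|>x\}\le Cx^{-c}$.

If $\K'=\K_e$, or if $B_N>N^{1/4}$, then with probability at least $1-Ce^{-N^c}$ all $g\in\K'$ satisfy
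\begin{equation}\label{pinned}
N^2|g|\le\|g\star\xi\|,\qquad|\ip{g\star\xi}\xi|\le2(1+\|\Pi_{\K'}\xi\|)\,\|g\star\xi\|.
\end{equation}
\end{Lemma}

\begin{proof}
For $|t|\ne1$ let $w(t)=((U-t)^{-1}\xi)_1$. Both $(U-t)^{-1}\xi$ and $v_t\star\xi$ solve $y_{n+1}=ty_n+\xi_n$ for $n<N$, with initial values $w(t)$ and $0$. Their difference is therefore $w(t)v_t$. Differentiating in $t$ gives \eqref{dec} with $W_N=w(L)$.

The form $x\mapsto x_1$ has norm one on $H_N$, and $U$ is orthogonal. So at a root $\lambda$ each derivative of $w$ has bounded variance, and $\Es|w(\lambda)|^2\ge(1+|\lambda|)^{-2}$. Since $\det W_N=\prod_\lambda w(\lambda)$, the bound on $W_N^{-1}$ follows from \eqref{small} and Cramer's rule.

In the last two cases, Lemma~\ref{Ldet} gives $\|W_Ng\|\ge ce^{cN^{1/4}}|g|/\|W_N^{-1}\|$. With the stated probability, this is at least $2N^2|g|$, while $\|\xi\|\le2\sqrt N$ and $\|g(U)\xi\|\le C\sqrt N|g|$. For large $N$ we obtain $\|g\star\xi\|\ge\|W_Ng\|/2$ and $|\ip{g\star\xi}\xi|\le\|W_Ng\|\,\|\Pi_{\K'}\xi\|+CN|g|$, whence \eqref{pinned}.
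\end{proof}

At a unit root, $g(U)$ may be arbitrarily large or undefined. The following lemma replaces \eqref{pinned}, and is the central estimate of the paper.

\begin{Lemma}\label{Lunit}
Let $|\lambda|=1$ and $m\ge1$. There are $c,C>0$, depending only on $m$, with the following property. For $C\le x\le N$, with probability at least $1-Ce^{-x^c}$, all $g=\sum_{i=1}^ma_i(z-\lambda)^{-i}$ with $a_i\in\mathbb C$ satisfy
\[
N\sum_i|a_i|+|\ip{g\star\xi}\xi|\le x\,\|g\star\xi\|.
\]
\end{Lemma}

\begin{proof}
Let $\ell$ be a large integer such that $n=\ell^{2m^2+1}\le N/2$. Call an event \emph{likely} if its probability is at least $1-Ce^{-c\sqrt\ell}$. It suffices to prove the inequality on a likely event with $\ell^C$ in place of $x$, and then to take for $\ell$ a small power of $x$.

Write $y=g\star\xi$ and $|g|_r=\sum_i|a_i|r^{-i}$. Put $\tau_k=z_k-\lambda$ and $d_k=|\tau_k|$, numbered so that $d_1\le d_2\le\cdots$. Then $d_2>0$. Let $\eta_k$ and $y^{(k)}$ be the coordinates of $\xi$ and $y$ in an orthonormal eigenbasis of $U$. For $1\le j\le n$ define the deterministic numbers
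\[
T_j=d_{j+1}\Big|\sum_{k>j}\tau_k^{-1}\Big|+d_{j+1}^2\sum_{k>j}d_k^{-2}\ \ge1,\qquad r_j=d_{j+1}/T_j .
\]
We shall find a deterministic $j\le n$ such that, on a likely event,
\begin{equation}\label{claim}
|g|_{r_j}\le\ell^C\|y\|\qquad\text{for all }g.
\end{equation}

\emph{Step 1: \eqref{claim} implies the lemma.} Since $\operatorname{Re}(\lambda/\tau_k)=-1/2$, we have $1/r_j\ge(N-j)/2\ge N/4$. Hence $N\sum|a_i|\le4|g|_{r_j}$.

Let $D_i$ be diagonal in the eigenbasis, with entries $\tau_k^{-i}$ for $k>j$ and $0$ for $k\le j$. By the definition of $r_j$, both $|\tr D_i|$ and $\|D_i\|_{HS}$ are at most $r_j^{-i}$. Apply $D_m$ to \eqref{bdry} with $Q=(z-\lambda)^m$. This shows that $y-\sum a_iD_i\xi$ lies in the space $\Sp$ spanned by $D_m\E_m$ and the first $j$ eigenvectors. Therefore
\[
\ip y\xi=\ip y{\Pi_\Sp\xi}+\sum_ia_i\ip{(1-\Pi_\Sp)D_i\xi}\xi .
\]
The space $\Sp$ is deterministic and $\dim\Sp\le n+m$, so $|\tr(1-\Pi_\Sp)D_i|\le Cnr_j^{-i}$. By \eqref{quad}, on a likely event $|\ip y\xi|\le Cn(\|y\|+|g|_{r_j})$ for all $g$, as required.

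\emph{Step 2: proof of \eqref{claim} when $T_j\le\ell j/(512m^4)$ for all $j\le n$.} In this case the $d_k$ are spread over many scales. Indeed, $d_{\ell i}>16m^2d_i$ for $2\le i\le n/\ell$, since otherwise $T_{i-1}\ge(\ell i-i)/(256m^4)$.

For $1\le q\le m^2$ let $I_q=\{\ell^{2q},\dots,\ell^{2q+1}\}$, and let $R_q$ be the smallest interval containing the $d_k$, $k\in I_q$. Consecutive intervals $R_q$ are separated by a factor greater than $16m^2$. For two nonzero terms of $|g|_r$, the set of $r$ at which their ratio lies in $[1/(4m),4m]$ is an interval whose endpoints have ratio at most $16m^2$. It meets at most one $R_q$. There are fewer than $m^2$ pairs of terms. So for every $g\ne0$ there are $q$ and $i$ such that the $i$-th term exceeds $4m$ times each of the others throughout $R_q$. Then \eqref{bdry} gives
\[
\tau_k^iy^{(k)}=a_i(1+\epsilon_k)\eta_k+\omega_k,\qquad|\epsilon_k|\le1/4,\qquad k\in I_q,
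\]
where $(\omega_k)$ belongs to a deterministic space $\Sp_{q,i}\subset\mathbb C^{I_q}$ of dimension at most $m$.

Let $\eta_{I_q}=(\eta_k)_{k\in I_q}$. By \eqref{quad}, on a likely event we have $|\eta_{I_q}|\ge4$ and $\operatorname{dist}(\eta_{I_q},\Sp_{q,i})\ge|\eta_{I_q}|/2$ for all $q$ and $i$. On this event the vector $(\tau_k^iy^{(k)})_{k\in I_q}$ has Euclidean norm at least $|a_i|$. With $r=\max R_q$, we get
\[
\|y\|\ge|a_i|r^{-i}\ge\tfrac12|g|_r\ge\tfrac12|g|_{d_{n+1}}\ge\tfrac12T_n^{-m}|g|_{r_n}.
\]
Since $T_n\le\ell n$, this is \eqref{claim} with $j=n$.

\emph{Step 3: proof of \eqref{claim} when $T=T_j>\ell j/(512m^4)$ for some $j\le n$.} In this case $\Psi$ varies strongly near $\lambda$, and we exploit this by interpolation. Put $d=d_{j+1}$, $\delta=e^{-\sqrt\ell}$ and $r=\delta r_j$.

For $v\in H_N$ consider the polynomial $F_v(t)=\Psi(t)\,((t-U)^{-1}v)_1$. At infinity, $F_v/\Psi$ agrees with the series of $v$ up to $O(t^{-N-1})$. Consequently
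\[
R(t)=(t-\lambda)^m\big(g(t)F_\xi(t)-F_y(t)\big)
\]
\emph{is a polynomial of degree less than $m$}. The linear form $v\mapsto F_v(t)$ has norm $V(t)$, where
\begin{equation}\label{V}
V(t)^2=\sum_k\mu_k\prod_{l\ne k}|t-z_l|^2 .
\end{equation}
Here $\mu_k$ is the squared modulus of the first term of the $k$-th eigenvector, and $\sum\mu_k=1$. Thus $|F_y(t)|\le V(t)\|y\|$ and $\Es|F_\xi(t)|^2=V(t)^2$.

We first find points where $V$ is small. Let $S_i=\sum_{k>j}\tau_k^{-i}$. The identity $d_k^{-2}=-\lambda\tau_k^{-1}-\lambda^2\tau_k^{-2}$ and the bound $d\le2$ give $T\le3(d|S_1|+d^2|S_2|)$. On the circle $|\tau|=\kappa d$ with $\kappa\le1/2$,
\[
\sum_{k>j}\ln|1-\tau/\tau_k|=-\operatorname{Re}\big(S_1\tau+S_2\tau^2/2\big)+O(\kappa^3T).
\]
The real part on the right is a trigonometric polynomial of degree at most two with mean zero, whose two amplitudes sum to at least $\kappa^2T/6$. It therefore exceeds $c\kappa^2T$ on an arc of angle $c$, with $c$ absolute. Fix $\kappa$ small enough to absorb the error term. We obtain points $t'_1,\dots,t'_m$ on $|t-\lambda|=\kappa d$, at mutual distances at least $cd$, such that
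\[
\prod_{k>j}\frac{|t'_i-z_k|}{d_k}\le e^{-cT}.
\]
Each factor in this product is at least $1/2$. For $k\le j$ we have $|t'_i-z_k|\le2d$.

Now let $t_\nu=\lambda(1+\nu r)$ for $1\le\nu\le m$. Then $|t_\nu-z_k|\ge\max(r,d_k)$ for all $k$. Comparing the sums \eqref{V} term by term yields
\begin{equation}\label{Vcomp}
V(t'_i)\le2(2d/r)^je^{-cT}\,V(t_\nu)\qquad\text{for all }i,\nu.
\end{equation}
By \eqref{small} and Markov's inequality, on a likely event $|F_\xi(t_\nu)|\ge\delta V(t_\nu)$ and $|F_\xi(t'_i)|\le V(t'_i)/\delta$ for all $\nu$ and $i$.

By equivalence of norms on $\mathbb C^m$, for each $g$ there is a $\nu$ with $|g(t_\nu)|\ge c|g|_r$. For large $\ell$ we have $mr\le\kappa d$. Hence $|g(t'_i)|\le|g|_r$, and Lagrange interpolation gives $|R(t_\nu)|\le C\max_i|R(t'_i)|$. Divide this inequality by $r^mV(t_\nu)>0$ and use \eqref{Vcomp}:
\[
c\delta|g|_r-\|y\|\le\epsilon\,\big(|g|_r/\delta+\|y\|\big),\qquad\epsilon=C(2T/\delta)^{j+m}e^{-cT}.
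\]
We have $j\le\min(CT/\ell,n)$. So $j\sqrt\ell\le CT/\sqrt\ell$. Likewise $j\ln T$ is at most $CT\ln\ell/\ell$ if $T\le n^2$, and at most $\sqrt T\ln T$ otherwise. For large $\ell$ it follows that $\epsilon\le e^{-cT/2}\le\delta^3$. Therefore $|g|_{r_j}\le\delta|g|_r\le C\|y\|$, which proves \eqref{claim}.
\end{proof}

The last lemma provides the normal limits. The functions $f_i=z^{s-i}/P_-$, $1\le i\le s$, form a basis of $\K_-$. They satisfy $\int f_i=\int f_if_j=0$ and $\int f_i\bar f_j=\I_{ij}$, since $\I$ is the stationary covariance of the autoregression $P_-$ under white noise. Put
\[
u_i=N^{-1/2}f_i(U)\xi,\qquad Z_N=(\ip{u_i}\xi)_{i\le s}.
\]
If $\lim\sigma_N>0$, set $\K^\circ=\K_e$ and $W_N^\circ=0$. If $\sigma_N\to0$, set $\K^\circ=\K_-\oplus\K_e$ and $W_N^\circ=W_N|_{\K_-}$. Let $\zeta_N$ be the coordinates of $\Pi_{\K^\circ}\xi$ in a basis of $\K^\circ$ that is orthonormal in $H_N$.

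\begin{Lemma}\label{Lclt}
Along any sequence of $N$ with $B_N=o(\sqrt N)$, the following hold.
\begin{enumerate}
\item $\ip{u_i}{u_j}\to\I_{ij}$ in probability, and $\|\Pi_{\Sp_N}u_i\|=o_P(1)$ for deterministic spaces $\Sp_N$ of dimension $o(N)$.
\item Up to $o_P(1)$, the vector $(\I^{-1/2}Z_N,\zeta_N)$ equals a vector that is independent of $W_N^\circ$ and asymptotically standard normal.
\item If $\sigma_N\to0$, then $W^\circ_N\to W=\sum_{k\ge0}\xi_{-k}L^k|_{\K_-}$ in mean square, and $W$ is a.s.\ invertible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion 1 follows from \eqref{quad}, Lemma~\ref{Ldet} and $\Es\|\Pi_{\Sp_N}u_i\|^2\le C\dim\Sp_N/N$.

For assertion 3, put $\tilde\xi_n=(U^{n-1}\xi)_1$ for $n\in\mathbb Z$, so that $W^\circ_N=\sum_{k\ge0}\tilde\xi_{-k}L^k$. The sequence $\tilde\xi$ is stationary and equals $\xi$ on $\{1,\dots,N\}$. Hence the two sequences have the same covariances at lags less than $N$. If $\sigma_N\to0$, each $\xi_{-k}$ is approximated in mean square by finite linear combinations of $\xi_1,\xi_2,\dots$. For large $N$, such a combination approximates $\tilde\xi_{-k}$ with the same error. Thus $\tilde\xi_{-k}\to\xi_{-k}$ and $W_N^\circ\to W$. Invertibility follows from the bound on $W_N^{-1}$ in Lemma~\ref{Loff}.

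For assertion 2, let $f=\sum a_if_i$ with real $a_i$. The form $\ip{f(U)\xi}\xi$ has mean $o(\sqrt N)$ and variance
\[
\tr f(U)f(U^{-1})+\tr f(U)^2=Na^*\I a+o(N).
\]
It is a combination of independent $\chi_1^2$ variables with bounded weights, so $Z_N\Rightarrow\mathcal N(0,\I)$. The pair $(\zeta_N,W_N^\circ)$ is a function of $\Pi_\Sp\xi$ for a deterministic $\Sp$ of bounded dimension. Replacing $\xi$ by $(1-\Pi_\Sp)\xi$ changes $Z_N$ by $O_P(N^{-1/2})$ and makes it independent of this pair.

It remains to show that $\Es(\zeta_N|W_N^\circ)\to0$ when $\sigma_N\to0$, because $\zeta_N-\Es(\zeta_N|W_N^\circ)$ is independent of $W_N^\circ$. By \eqref{iso} and Lemma~\ref{Ldet}, $|g|/\|g\|_N\to0$ uniformly on $\K^\circ\setminus\{0\}$. The covariance of $\ip g\xi$ with $\xi_n$ is the $n$-th term of $g$. So $\zeta_N$ is asymptotically uncorrelated with each fixed $\xi_n$, $n\ge1$, and hence with $W_N^\circ$. Finally, the $s$ coefficients of $W$ have a nonsingular covariance matrix. Indeed, a nontrivial combination of them is a nonzero rational filter applied to $\xi$, and the spectral measure has infinite support.
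\end{proof}

\section{Proofs}\label{proofs}
\subsection{Proof of Theorem~\ref{T1}}

Let $C\le x\le N^{1/4}$ and $N'=N-p$. Each assertion below holds for all $g\in\K$ simultaneously, outside an event of probability $Ce^{-x^c}$. Write $y=g\star\xi$. By \eqref{quad}, we may assume that $\|\xi\|\le2\sqrt N$ and that the projections of $\xi$ on $\E_p\subset H_N$ and on $\K_-,\K_e\subset H_{N'}$ have norm at most $x$.

Lemmas~\ref{Loff} and~\ref{Lunit}, applied at time $N'$, give
\begin{equation}\label{comp}
N|g'|+|\ip{g'\star\xi}\xi_{N'}|\le Cx\|g'\star\xi\|_{N'}
\end{equation}
for $g'=g_e$ and $g'=g_\lambda$. For the stable component we distinguish two cases.

If $B_{N'}>N'^{1/4}$, then \eqref{comp} also holds for $g_-$. Summing over the components and using \eqref{iso}, we get $N|g|\le Cx(\|y\|+\sqrt N|g|)$. Since $x\le N^{1/4}$, this implies
\begin{equation}\label{lower}
\|y\|\ge c\sqrt N|g|.
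\end{equation}

If $B_{N'}\le N'^{1/4}$, write $g=\alpha/P$. By \eqref{bdry},
\[
\|y\|\ge c\|P(U)y\|\ge c\|(1-\Pi_{\E_p})\alpha(U)\xi\|.
\]
Lemma~\ref{Ldet} and \eqref{quad} give $\ip{(1-\Pi_{\E_p})U^i\xi}{U^j\xi}=N\delta_{ij}+O(N^{3/4})$ for $0\le i,j<p$. So \eqref{lower} holds again. Moreover, \eqref{dec} at time $N'$ gives
\[
\ip{g_-\star\xi}\xi_{N'}=\ip{g_-\star\xi}{\Pi_{\K_-}\xi}_{N'}+\ip{(1-\Pi_{\K_-})g_-(U)\xi}\xi_{N'} .
\]
The operators $(1-\Pi_{\K_-})f_i(U)$ have trace $O(N^{1/4})$ and Hilbert--Schmidt norm $O(\sqrt N)$. Therefore $|\ip{g_-\star\xi}\xi_{N'}|\le Cx(\|g_-\star\xi\|_{N'}+\sqrt N|g|)$.

In both cases, \eqref{iso} and \eqref{lower} show that every component satisfies
\begin{equation}\label{parts}
\|g'\star\xi\|_{N'}\le C\|y\|_N .
\end{equation}
Summing over the components and using \eqref{last}, we find $|\ip y\xi|+N|g_+|\le Cx\|y\|$. By \eqref{LR} and \eqref{lower},
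\begin{equation}\label{rates}
\Lambda_N\le Cx^2,\qquad\sqrt N|\hat g|\le Cx,\qquad N|\hat g_+|\le Cx^2 .
\end{equation}
For $g=\alpha/P$ we have $g_+=0$ exactly when $\alpha\in\operatorname{Im}J$. Thus \eqref{dev} follows on replacing $x$ by $x^{1/4}$ and adjusting the constants. The a.s.\ rate follows from the Borel--Cantelli lemma.

It remains to bound the moments of $Y=\sqrt N|\err|$. Here constants may depend on the noise and on $q$. By \eqref{dev} and the Cauchy--Schwarz inequality on $\{Y>N\}$, it suffices to show that $\Es Y^{2q}$ grows at most polynomially. For $N\ge N_0$ we have $Y^2\le N\|\xi\|_N^2/\lambda_{\min}(\langle M\rangle_{N_0})$.

For $|\alpha|=1$, the operator $v\mapsto(\alpha/P)\star v$ on $H_{N_0}$ has rank at least $N_0-p$. By compactness, $\Pro\{\alpha^*\langle M\rangle_{N_0}\alpha\le4\delta^2\}\le C\delta^{N_0-p}$ uniformly in such $\alpha$. Also $\Pro\{\|\langle M\rangle_{N_0}\|>\delta^{-2}\}\le C\delta^{N_0}$. A union bound over a $\delta^2$-net of the sphere gives
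\[
\Pro\{\lambda_{\min}(\langle M\rangle_{N_0})\le\delta^2\}\le C\delta^{N_0-3p}.
\]
Taking $N_0$ large in terms of $q$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{T2}}

By Theorem~\ref{T1}, convergence in law implies convergence of all moments, and the case $s=0$ is settled. Let $s\ge1$, and write $\sqrt N\hat g_-=\sum_i\hat a_if_i$. By \eqref{rates}, $\hat a=O_P(1)$ and $\sqrt N(\err)=J\hat a+o_P(1)$. Since $J$ is injective, \eqref{clt} is equivalent to
\begin{equation}\label{clta}
\hat a\Rightarrow\mathcal N(0,\I^{-1}).
\end{equation}

\paragraph{The likelihood equations when $\Delta_N=O(N)$.} In this case Lemma~\ref{Ldet} gives $B_N=O(\ln N)$ and $\|f_i\|=O(\sqrt N)$. Put
\[
\phi_i=N^{-1/2}f_i\star\xi=u_i-N^{-1/2}W_Nf_i,\qquad y_+=\hat g_+\star\xi .
\]
The norms of $\phi_i$ and $\hat g\star\xi$ are $O_P(1)$, and hence so is $\|y_+\|$. The residual $\xi-\hat g\star\xi$ is orthogonal to $\phi_i$, that is,
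\begin{equation}\label{normal}
\sum_j\ip{\phi_i}{\phi_j}\hat a_j=\ip{\phi_i}\xi-\ip{\phi_i}{y_+}.
\end{equation}
By \eqref{bdry} and \eqref{rates},
\begin{equation}\label{null}
\operatorname{dist}\big(P_+(U)y_+,\E_{p-s}\big)=O_P(N^{-1/2}).
\end{equation}
By Lemma~\ref{Ldet} the $z_k$ become equidistributed, so only $o(N)$ of them satisfy $|P_+(z_k)|<N^{-1/4}$. Invert $P_+(U)$ on the span of the other eigenvectors. Then \eqref{null} shows that $y_+$ is within $O_P(N^{-1/4})$ of a deterministic space of dimension $o(N)$. By Lemma~\ref{Lclt},
\begin{equation}\label{orth}
\ip{u_i}{y_+}=o_P(1).
\end{equation}

\paragraph{Sufficiency.} If $\Delta_N=o(N)$, the vectors $N^{-1/2}W_Nf_i$ have norm $o_P(1)$. They lie in $\K_-$, so their scalar products with $\xi$ are also $o_P(1)$. Then \eqref{normal} becomes $\I\hat a=Z_N+o_P(1)$, which proves \eqref{clta}.

\paragraph{Necessity when $0<\limsup\Delta_N/N<\infty$.} Here $\sigma_N\to0$ by Lemma~\ref{Ldet}. Take $N_k\to\infty$ with $\Delta_{N_k}/N_k$ bounded below. Since $B_{2N_k}=O(\ln N_k)$, the interval $[N_k,2N_k]$ contains a block of length $\lfloor\sqrt{N_k}\rfloor$ on which $\sum\beta_n^2=o(1)$. Let $N$ run through the right endpoints of these blocks. By \eqref{pin}, $\pi_{N-1}\to0$ locally uniformly in the disc. Recall that $f_s=h$ and that $\Delta_N$ is nondecreasing. After a further extraction,
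\[
\big(N^{-1}\ip{f_i}{f_j}\big)_{i,j}\to G\ne0 .
\]

We claim that $\|\Pi_{\K_-}y_+\|=o_P(1)$ along this sequence. The vector $e=(0,\dots,0,\sigma_N)$ has norm one, and $\E_k$ is spanned by $e,Ue,\dots,U^{k-1}e$. From $(t-U)v_t=\Psi(t)e/\sigma_N$ and $\ip{v_t}e=\Phi_{N-1}(t)/\sigma_N$ we get
\[
\ip{(t-U)^{-1}e}e=\frac{\pi_{N-1}(t)}{t\pi_{N-1}(t)-1}\to0
\]
locally uniformly in the disc. So $\ip{U^ke}e\to0$ for each $k\ne0$, and the spectral measure of $e$ tends to the uniform law. Each $g\in\K_-$ satisfies $P_-(U)g\in\E_s$. It therefore equals $f(U)e$ for some $f\in\K_-$, with $|f|\le C\|g\|$ for large $N$. Thus it suffices to show that $\ip{f(U)e}{y_+}=o_P(1)$ for a fixed $f\in\K_-$.

The polynomial $P_+$ has no zero in the open disc, so its polynomial multiples are dense in the Hardy space $H^2$. Given $\epsilon>0$, choose a finite combination $q$ of $z^{-1},z^{-2},\dots$ with $\int|f(z)-P_+(1/z)q(z)|^2<\epsilon^2$. For large $N$,
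\[
|\ip{f(U)e}{y_+}|\le|\ip{q(U)e}{P_+(U)y_+}|+\epsilon\|y_+\| .
\]
The first term is $o_P(1)$ by \eqref{null}, because $q(U)e$ is asymptotically orthogonal to $\E_{p-s}$. The claim follows.

By the claim and \eqref{orth}, the last term of \eqref{normal} is $o_P(1)$. Write $W$ as a matrix in the basis $(f_i)$. Lemma~\ref{Lclt} gives the joint convergence
\[
(\ip{\phi_i}{\phi_j})_{i,j}\Rightarrow\I+W^*GW,\qquad(\ip{\phi_i}\xi)_i\Rightarrow\I^{1/2}\zeta'-W^*G^{1/2}\zeta'',
\]
where $\zeta',\zeta''$ are standard normal and $\zeta',\zeta'',W$ are independent. Hence $\hat a$ converges to a centered law with covariance $\Es(\I+W^*GW)^{-1}$. As $W$ is invertible and $G\ne0$ is positive semidefinite, this matrix has smaller trace than $\I^{-1}$. So \eqref{clta} fails.

\paragraph{Necessity when $\limsup\Delta_N/N=\infty$.} By \eqref{dec}, \eqref{parts} and \eqref{rates}, $\|W_{N-p}\hat g_-\|_{N-p}=O_P(1)$. The inverse of $W_{N-p}$ is a polynomial in $L$ of degree less than $s$ with coefficients $O_P(1)$. Hence \eqref{mono} gives $\|\hat g_-\|_{N-2p}=O_P(1)$. This means that $\hat a^*G_N\hat a=O_P(1)$, where $G_N=(N^{-1}\ip{f_i}{f_j}_{N-2p})_{i,j}$ is deterministic.

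Along a subsequence, the largest eigenvalue of $G_N$ tends to infinity and a corresponding unit eigenvector converges to some $v$. Then $v^*\hat a\to0$ in probability, and \eqref{clta} fails.\qed

\subsection{Proof of Theorem~\ref{T3}}

Suppose there is no unit root, so that \eqref{dec} holds on $\K=\K_-\oplus\K_e$. It suffices to treat subsequences on which $B_{N'}>N'^{1/4}$ always holds or always fails.

In the first case, \eqref{pinned} and \eqref{parts} give $|g|\le CN^{-2}\|g\star\xi\|$ on $\K$, with probability tending to one. The term $g(U)\xi$ is then negligible in the ratio \eqref{LR}. As $W_N\K=\K$, we obtain $\Lambda_N=\|\Pi_\K\xi\|^2+o_P(1)$, and $\|\Pi_\K\xi\|^2$ has the law $\chi_p^2$.

In the second case, $g_e(U)\xi$ is negligible for the same reason. If $\lim\sigma_N>0$, then $W_Ng_-$ is negligible too, by \eqref{lower} and Lemma~\ref{Ldet}. So $\Lambda_N=\|\Pi_E\xi\|^2+o_P(1)$, where
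\[
E=\Big\{\sum_ia_i\big(u_i-N^{-1/2}W^\circ_Nf_i\big)+k:\ a\in\R^s,\ k\in\K_e\Big\}.
\]
Give $\K^\circ$ the norm of $H_N$. By Lemma~\ref{Lclt}, the map $(a,k)\mapsto\sum_i(\I^{-1/2}a)_iu_i+k$ on $\R^s\oplus\K^\circ$ preserves norms up to a factor $1+o_P(1)$. The preimage $E'$ of $E$ has dimension $p$ and depends only on $N$ and $W_N^\circ$. Therefore
\[
\Lambda_N=\big|\Pi_{E'}(\I^{-1/2}Z_N,\zeta_N)\big|^2+o_P(1).
\]
Apply assertion 2 of Lemma~\ref{Lclt} and condition on $W_N^\circ$. By compactness, the convergence to $\chi_p^2$ is uniform over fixed projections of rank $p$. This proves the first assertion.

To prove \eqref{unif}, use orthonormal coordinates on $H_N$, in which $\xi$ becomes a standard normal vector $\varepsilon$. The operators $G_iv=(z^{p-i}/P)\star v$ commute, and they have trace zero because they are nilpotent. Let
\[
\omega=G_1\varepsilon\wedge\dots\wedge G_p\varepsilon,\qquad D=|\omega|^2=\det\langle M\rangle_N .
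\]
For an increasing $(p-1)$-tuple $I$ of indices, let $\omega_I$ be the vector field whose $k$-th coordinate is the minor $\omega_{kI}$. The divergence $(\operatorname{div}\omega_I)_I$ is a signed sum of the terms
\[
(\tr G_i)\bigwedge_{l\ne i}G_l\varepsilon\qquad\text{and}\qquad(G_iG_j-G_jG_i)\varepsilon\wedge\bigwedge_{l\ne i,j}G_l\varepsilon,
\]
so it vanishes. Gaussian integration by parts, in the form of Stein's identity \cite{Ste}, now gives
\[
\Es(\varepsilon\cdot\omega_I)^2=\Es|\omega_I|^2+\Es\tr\big((\nabla\omega_I)^2\big)\le(1+p)\Es|\omega_I|^2 .
\]
The inequality uses $\Es|\nabla F|^2\le p\,\Es F^2$ for polynomials $F$ of degree at most $p$.

We have $\sum_I|\omega_I|^2=pD$ and $\sum_I(\varepsilon\cdot\omega_I)^2=\Lambda_ND$. Hence $\Es(\Lambda_ND)\le p(p+1)\Es D$. For a nonnegative polynomial $D$ of degree $2p$ in a Gaussian vector, the Carbery--Wright inequality \cite{CaW} states that $\Pro\{D\le\delta\Es D\}\le Cp\,\delta^{1/(2p)}$. Thus
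\[
\Pro\{\Lambda_N>x\}\le Cp\,\delta^{1/(2p)}+\frac{p(p+1)}{\delta x},
\]
and we take $\delta=x^{-2p/(2p+1)}$.\qed

\subsection{Proof of Proposition~\ref{example}}

By \eqref{pin}, $\pi_n(\vartheta)=O(n^{-1/2})$. Then \eqref{lev} gives $\pi_n=\vartheta\pi_{n-1}-\beta_n+O(n^{-3/2})$ at $z=\vartheta$. Since $\beta_n-\beta_{n-1}=O(n^{-3/2})$, it follows that $\pi_n(\vartheta)=-\beta_n/(1-\vartheta)+O(n^{-3/2})$. Using \eqref{lev} again,
\[
\ln\psi_N(\vartheta)^2=\sum_{n<N}\Big(\frac{1+\vartheta}{1-\vartheta}\,\beta_n^2+O(n^{-2})\Big).
\]
The asymptotics of $\Delta_N=\|v_\vartheta\|^2$ follow from \eqref{CD}.

Here $\sigma_N\to0$ and $B_N=O(\ln N)$. By \eqref{dec} and Lemma~\ref{Lclt},
\[
\err=\frac{\sqrt NZ_N-\sqrt{\Delta_N}\,W_N\zeta_N}{N/(1-\vartheta^2)+\Delta_NW_N^2}\,(1+o_P(1)),
\]
where $Z_N$, $\zeta_N$ and $W_N\to W$ are asymptotically independent. The three cases correspond to $\Delta_N/N$ tending to $0$, $\kappa$ and $\infty$.\qed

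\begin{rem}
Let $\vartheta$ be stable and $\Delta_N=o(N/\ln N)$. By \eqref{quad} and the Borel--Cantelli lemma, a.s.\ $\ip{u_i}{u_j}\to\I_{ij}$ and $\|W_N\|^2=O(\ln N)$. Hence $\langle M\rangle_N/N\to\I$ a.s. As a martingale transform of the Gaussian innovations, $\alpha^*M_N$ can be realized as a Brownian motion sampled at the times $\alpha^*\langle M\rangle_N\alpha$. Therefore
\[
\limsup_N\sqrt{\frac N{2\ln\ln N}}\;\alpha^*(\err)=(\alpha^*\I^{-1}\alpha)^{1/2}\quad\text{a.s.}
\]
So the law of the iterated logarithm of \cite{Sol} holds for every regular noise, with no rate assumption on the partial correlations.
\end{rem}

\begin{thebibliography}{99}
\bibitem{And} T.~W. Anderson. On asymptotic distributions of estimates of parameters of stochastic difference equations. \emph{Ann. Math. Statist.} 30 (1959), 676--687.
\bibitem{BG} N.~M. Babayan and M.~S. Ginovyan. Asymptotic behavior of the prediction error for stationary sequences. arXiv:2210.06603.
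\bibitem{Blu} K.~S. Blumensaat. Asymptotics of an explosive autoregression under dependence. arXiv:2606.09531.
\bibitem{Bou} M. Boutahar. General autoregressive models with long-memory noise. \emph{Stat. Inference Stoch. Process.} 5 (2002), 321--333.
\bibitem{BCK} A. Brouste, C. Cai and M. Kleptsyna. Asymptotic properties of the MLE for the autoregressive process coefficients under stationary Gaussian noise. \emph{Math. Methods Statist.} 23 (2014), 103--115. arXiv:1304.5929.
\bibitem{CaW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.
\bibitem{CW} N.~H. Chan and C.~Z. Wei. Limiting distributions of least squares estimates of unstable autoregressive processes. \emph{Ann. Statist.} 16 (1988), 367--401.
\bibitem{JNT} W.~B. Jones, O. Nj{\aa}stad and W.~J. Thron. Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with the unit circle. \emph{Bull. London Math. Soc.} 21 (1989), 113--152.
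\bibitem{LW} T.~L. Lai and C.~Z. Wei. Asymptotic properties of general autoregressive models and strong consistency of least-squares estimates of their parameters. \emph{J. Multivariate Anal.} 13 (1983), 1--23.
\bibitem{MW} H.~B. Mann and A. Wald. On the statistical treatment of linear stochastic difference equations. \emph{Econometrica} 11 (1943), 173--220.
\bibitem{Ros} M. Rosenblatt. Some purely deterministic processes. \emph{J. Math. Mech.} 6 (1957), 801--810.
\bibitem{Sim} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. Amer. Math. Soc., 2005.
\bibitem{Sim2} B. Simon. Rank one perturbations and the zeros of paraorthogonal polynomials on the unit circle. arXiv:math/0606037.
\bibitem{Sol} M. Soltane. Asymptotic efficiency in the autoregressive process driven by a stationary Gaussian noise. arXiv:1810.08805.
\bibitem{Ste} C. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9 (1981), 1135--1151.
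\bibitem{TYZ} T. Takabatake, J. Yu and C. Zhang. Optimal estimation for general Gaussian processes. arXiv:2509.04987.
\end{thebibliography}

\end{document}
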